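\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\s}{\sigma}
\renewcommand{\O}{\Omega}
\renewcommand{\o}{\omega}
\renewcommand{\L}{\Lambda}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Fixed point free actions of finite $p$-groups]
{On the cobordism classification of manifolds with fixed point free
actions of finite $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

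\begin{abstract}
An action of a finite group on a stably complex manifold is called {\it fixed
point free} if no point is fixed by the whole group. For abelian $p$-groups,
the cobordism classes containing such an action were found by Conner, Floyd and
tom Dieck. We treat non-abelian groups. We prove that a class of dimension $2n$
contains a manifold with a fixed point free action of some finite $p$-group if
and only if its Chern numbers $c_{n-k}c_{i_1}\cdots c_{i_r}$ with $k\le p-2$
are divisible by $p$. Every $p$-group having an irreducible representation of
dimension $p$ realizes all these classes. For an arbitrary non-abelian
$p$-group we prove a fixed point theorem valid in all dimensions, and show that
the top Chern number is the only multiplicative obstruction. We also prove that
a $p$-group acting effectively on a connected stably complex $2n$-manifold with
a Chern number prime to $p$ embeds into $U(n)$. This extends a recent theorem
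of Haution from projective varieties to smooth manifolds and answers his
question on almost complex manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. A {\it stably complex $G$-manifold} is a closed
smooth manifold $M$ with a smooth action of $G$ and a $G$-invariant complex
structure in $TM\oplus\R^k$, where $G$ acts trivially on $\R^k$. An almost
complex manifold with an action preserving the structure is an example. Unless
stated otherwise, $M$ need not be connected and the action need not be
effective. The fixed point set $M^H$ of a normal subgroup $H$ is a union of
stably complex $G/H$-manifolds of various dimensions, and its normal bundle is
a complex $G$-bundle. We write $\O_U$ for the complex cobordism ring. The letter
$p$ denotes any prime, $p=2$ included.

\begin{definition}
An action of $G$ on $M$ is {\it fixed point free} if $M^G=\varnothing$. We
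denote by $J(G)\subset\O_U$ the ideal of the classes containing a fixed point
free stably complex $G$-manifold. For a non-abelian $p$-group $G$ we denote by
$d(G)$ the least dimension greater than $1$ of an irreducible complex
representation of $G$; it is a power of $p$.
\end{definition}

To know $J(G)$ is to know all the fixed point theorems for $G$ that can be
stated in terms of Chern numbers. If $|G|$ is not a prime power, the indices of
the Sylow subgroups have no common divisor, and $J(G)=\O_U$. So the problem
concerns $p$-groups.

In this article we find all the cobordism classes which contain a fixed point
free action of a finite $p$-group. {\it A class of dimension $2n$ lies in $J(G)$
for some finite $p$-group $G$ if and only if its Chern numbers
\begin{equation}\label{numbers}
  c_{n-k}\,c_{i_1}\cdots c_{i_r},\qquad i_1+\dots+i_r=k,
\end{equation}
are divisible by $p$ for all $k\le p-2$. The same condition describes $J(G)$ for
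each group with $d(G)=p$} (theorem~\ref{class}). These groups include all the
non-abelian $p$-groups with at most three generators. For them we also give
generators of $J(G)$.

For an arbitrary non-abelian $p$-group $G$ put $d=d(G)$. We show that {\it every
action of $G$ on $M^{2n}$ has a fixed point if a number~\eqref{numbers} with
$k<d-d/p$ is prime to $p$, or if $n<d$ and some Chern number is prime to $p$}
(corollary~\ref{fixed}). For odd $p$ both bounds are sharp for every $G$. In the
opposite direction, $\s^{d-1}\in J(G)$ as soon as the top Chern number of $\s$
is divisible by $p$ (theorem~\ref{radical}). This determines the radical of
$J(G)$ for all non-abelian $p$-groups. When $d>p$, we determine $J(G)$ itself
only in dimensions below $2d$. Finally, {\it a $p$-group acting effectively on a
connected $M^{2n}$ with a Chern number prime to $p$ is isomorphic to a subgroup
of $U(n)$}, although it may have no fixed point (theorem~\ref{embed}). For odd
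$p$ this holds for oriented manifolds and Pontryagin numbers as well.

The problem goes back to Conner and Floyd~\cite{CF}, who studied the oriented
version of $J(G)$. The abelian case was settled by Floyd~\cite{F} for the groups
$(\Z/p)^r$ and by tom Dieck~\cite{tD} in general; see~\cite{H2} for the
algebraic counterpart. Let $I(p)\subset\O_U$ be the ideal of the classes all of
whose Chern numbers are divisible by $p$. For an abelian $p$-group with $r$
cyclic factors, $J(G)$ is generated by $p$ and the classes of the Milnor
manifolds of dimensions $2p^i-2$, $0<i<r$. We use only the following part of
this result.

\begin{theorem}[\cite{tD}]\label{abelian}
If $G$ is an abelian $p$-group, then $J(G)\subset I(p)$.
\end{theorem}

The closest results on non-abelian groups are due to Haution, and concern smooth
projective varieties of dimension $n$ with a Chern number prime to $p$. He
proved in~\cite{H1} that every $p$-group has a fixed point if $n<p$.
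In~\cite{H3} he showed, in particular over $\C$, that a $p$-group acts through a
subgroup of $GL_n$ and hence has a fixed point if $n<d(G)$. He also showed that
this bound is sharp unless $d(G)=2$. His proof rests on the theorem of Karpenko
and Merkurjev~\cite{KM} on essential dimension, which is not available for
smooth actions, and he asked whether the fixed point theorem holds for almost
complex manifolds. Corollary~\ref{fixed} gives the affirmative answer. Its part
concerning dimensions $n\ge d$ appears to be new for complex projective
varieties too.

Our obstructions come from one divisibility property of the equivariant index
(theorem~\ref{shift}). Our constructions use the power system $[u]_m$ of the
formal group law of geometric cobordisms, studied by Buchstaber and
Novikov~\cite{BN}. Panov~\cite{P} used its coefficients, with $m$ a primitive
root modulo $p$, to classify up to cobordism the $\Z/p$-manifolds whose fixed
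submanifolds have trivial normal bundle. We borrow this choice of generators, as
well as the form of the answer.

\section{Bundles over the fixed submanifolds of a central subgroup and the
embedding of $G$ into $U(n)$}

We begin with an arithmetic statement.

\begin{lemma}\label{arith}
Let $d$ be a power of $p$, and let $P(t)=\sum_kP_kt^k\in\Z[t,t^{-1}]$, where $d$
divides $P_k$ whenever $p\nmid k$. Suppose that
$P(t)=A(t-1)^j+O\bigl((t-1)^{j+1}\bigr)$, where $j>0$ and $p\nmid A$. Then $d$
divides $j$.
\end{lemma}

\begin{proof}
Let $d>1$ and work over the local ring $R=\Z/d$. Then $P(t)=P^*(t^p)$ for some
$P^*\in R[s,s^{-1}]$. Modulo $p$ we have $t^p-1=(t-1)^p$. Hence $p$ divides $j$,
and the reduction of $P^*$ has a zero of order exactly $j/p$ at $s=1$. By the
Weierstrass preparation theorem, $P^*=WU$, where $W(s)$ is a monic polynomial of
degree $j/p$ and $U$ is a unit of $R[[s-1]]$. Thus $W(t^p)=P(t)U(t^p)^{-1}$ is
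a monic polynomial of degree $j$ which is divisible by $(t-1)^j$ in $R[[t-1]]$.
Therefore $W(t^p)=(t-1)^j$. The coefficient of $t^{j-1}$ is $0$ on the left and
$-j$ on the right, so $j=0$ in $R$.
\end{proof}

We write $\int_Y$ for the evaluation on the fundamental class of $Y$, and put
$\zeta=e^{2\pi i/p}$.

\begin{theorem}\label{shift}
Let $g$ be a central element of order $p$ in a finite $p$-group $G$. Let $d$ be
a power of $p$ dividing the dimension of every irreducible representation on
which $g$ acts non-trivially. Let $Y^{2f}$ be a stably complex $G$-manifold on
which $g$ acts trivially, and let $E_1,\dots,E_s$ be complex $G$-bundles of
constant rank over $Y$, where $g$ acts on $E_a$ by the scalar $\zeta^{k_a}$.
Let $\Psi$ be an integral homogeneous polynomial of degree $f+j$ in the formal
Chern roots $x_{a,i}$ of these bundles, symmetric in the roots of each bundle.
Define $A\in\Z$ by
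$$
  \int_Y\Psi(x_{a,i}+k_a\e)=A\e^j .
$$
If $d$ does not divide $j$, then $p$ divides $A$.
\end{theorem}

The stable tangent bundle of $Y$ may be one of the $E_a$, with $k_a=0$.

\begin{proof}
If $j<0$, then $A=0$, so let $j>0$. The expression
$\Psi(t^{k_a}e^{x_{a,i}}-1)$ is an integral polynomial in the elementary
symmetric functions of the $t^{k_a}e^{x_{a,i}}$, taken for each $a$ separately.
These functions are $t^{lk_a}\operatorname{ch}\Lambda^lE_a$. Hence
$$
  \Psi(t^{k_a}e^{x_{a,i}}-1)=\sum_kt^k\operatorname{ch}\xi_k,
$$
where the sum is finite and $\xi_k$ is an integral combination of $G$-bundles on
which $g$ acts by $\zeta^k$.

The stably complex structure gives a $G$-invariant $\mathrm{Spin}^c$ Dirac
operator on $Y$, and $g$ acts trivially on its spinor bundles. The index of this
operator twisted by $\xi_k$ is therefore a difference of representations of $G$
on which $g$ acts by $\zeta^k$. So its virtual dimension $P_k$ is divisible by
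$d$ when $p\nmid k$. By the index theorem~\cite{AS}, the Laurent polynomial
$P(t)=\sum P_kt^k$ satisfies
$$
  P(e^{\e})=\int_Y\Psi\bigl(e^{x_{a,i}+k_a\e}-1\bigr)\operatorname{td}(Y).
$$
Give $\e$ and all the Chern roots degree $1$. The integrand is
$\Psi(x_{a,i}+k_a\e)$ plus terms of total degree greater than $f+j$. Hence
$P(e^\e)=A\e^j+O(\e^{j+1})$, and lemma~\ref{arith} applies.
\end{proof}

\begin{remark}
Theorem~\ref{shift} plays for smooth actions the role of Karpenko's theorem on
cycles on Severi--Brauer varieties~\cite{K}. Compare also the coaction on the
Chow groups of twisted flag varieties studied by Petrov and Semenov~\cite{PS}.
\end{remark}

\begin{theorem}\label{embed}
Let a finite $p$-group $G$ act effectively on a connected stably complex
manifold $M^{2n}$ having a Chern number prime to $p$. Then $G$ is isomorphic to
a subgroup of $U(n)$. For odd $p$ the same holds for effective smooth actions on
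a closed connected oriented manifold $M^{2n}$ having a Pontryagin number prime
to $p$.
\end{theorem}

\begin{proof}
Let $C\cong(\Z/p)^r$ be the group of central elements of order dividing $p$. We
regard its character group $C^*$ as an $\F_p$-vector space. As in~\cite{KM}, we
choose successively irreducible representations $V_1,\dots,V_r$ of $G$, on which
$C$ acts by characters $\psi_1,\dots,\psi_r$. Namely, $V_i$ has the least
dimension $d_i$ among the irreducible representations whose character of $C$ is
outside the span of $\psi_1,\dots,\psi_{i-1}$. The sum of the $V_i$ is faithful
on $C$. It is then faithful on $G$, since every non-trivial normal subgroup
meets $C$. So it suffices to prove that $\sum d_i\le n$.

Let $g_1,\dots,g_r$ be the basis of $C$ dual to $\psi_1,\dots,\psi_r$. If $g_i$
acts non-trivially on an irreducible representation, then the corresponding
character of $C$ is outside the span of $\psi_1,\dots,\psi_{i-1}$. The dimension
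of that representation is a power of $p$ not less than $d_i$, so it is divisible
by $d_i$.

Divide $M^C$ into parts $F$, each being the union of the components with a given
normal representation of $C$. Each $F$ is $G$-invariant, and its normal bundle
is a sum of $G$-bundles $\nu_\chi$, $\chi\in C^*\setminus0$. We use the
localization formula (see~\cite{AP})
\begin{equation}\label{loc}
  \int_M\alpha=\sum_F\int_F\frac{\alpha|_F}{e_C(\nu)},\qquad
  \alpha\in H^*_C(M;\F_p),
\end{equation}
which holds in $H^*(BC;\F_p)$ after inverting the Euler classes of the
non-trivial characters. Take for $\alpha$ the product of equivariant Chern
classes giving a number prime to $p$. We find that for some $F$ a product of
ordinary Chern classes of $TF$ and the $\nu_\chi$ has non-zero integral modulo
$p$. Fix such an $F$.

Since $M$ is connected and the action is effective, the characters with
$\nu_\chi\ne0$ span $C^*$. Choose a basis $\chi_1,\dots,\chi_r$ among them. Let
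$Y$ be the fibre product over $F$ of the projective bundles $\C P(\nu_{\chi_a})$.
Then $C$ acts trivially on $Y$, and
$$
  \tfrac12\dim Y=\tfrac12\dim F+\sum_a(\rk\nu_{\chi_a}-1)\le n-r .
$$
The group $C$ acts by $\chi_a$ on the $a$-th tautological line bundle $L_a$. Put
$h_a=c_1(L_a)$. Our product of Chern classes, multiplied by
$\prod_ah_a^{\rk\nu_{\chi_a}-1}$, has non-zero integral over $Y$. The pull-back
of each $\nu_\chi$ is a tensor product of powers of the $L_a$ and of a bundle on
which $C$ acts trivially. Hence there is a product $\theta$ of Chern classes of
$G$-bundles with trivial action of $C$ such that the functional
$$
  \lambda\colon\F_p[h_1,\dots,h_r]\to\F_p,\qquad\lambda(w)=\int_Y\theta w,
$$
is non-zero.

Identify the linear forms in the $h_a$ with $C^*$ by $h_a\leftrightarrow\chi_a$.
Then $\psi_1,\dots,\psi_r$ are also polynomial generators, so $\lambda(w)\ne0$
for some $w=\psi_1^{m_1}\cdots\psi_r^{m_r}$. For $g=g_i$, the substitution in
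theorem~\ref{shift}, taken modulo $p$, replaces $\psi_i$ by $\psi_i+\e$ and
fixes $\theta$ and the other $\psi_l$. Suppose that $j=d_i-1-m_i$ is positive.
The theorem, applied to $\theta w\psi_i^j$, gives
$\binom{d_i-1}{j}\lambda(w)=0$. This is impossible, because
$\binom{d_i-1}{j}\equiv(-1)^j\pmod p$. Thus $m_i\ge d_i-1$ for all $i$, and
$$
  \sum_i(d_i-1)\le\sum_im_i\le\tfrac12\dim Y\le n-r,
$$
as required.

In the oriented case $G$ preserves the orientation, since its order is odd.
Choose one character in each pair $\pm\chi$. This makes the normal bundle of
$M^C$ a sum of complex $G$-bundles $\nu_\chi$, and gives $F$ and $Y$ invariant
orientations. Formula~\eqref{loc} still holds, and we use $TF\otimes\C$ in place
of $TF$. In the proof of theorem~\ref{shift} we use the signature operator. This
replaces $\operatorname{td}(Y)$ by a class with constant term $2^f$, which is
prime to $p$. The rest is unchanged.
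\end{proof}

Representations of $p$-groups are monomial. So in theorem~\ref{embed} the group
$G$ has an abelian normal subgroup of index dividing $n!$. Some hypothesis on
$M$ is needed, since every finite group acts effectively on a Riemann surface.

\section{The congruence between a manifold and the fixed point set of the
commutator subgroup}

For a partition $\o=(i_1,\dots,i_l)$ put $\|\o\|=\sum i_j$ and
$b_\o=b_{i_1}\cdots b_{i_l}$, where $b_1,b_2,\dots$ are variables. Let
$Q(x)=1+b_1x+b_2x^2+\cdots$. For a complex bundle $E$ with Chern roots $x_i$ put
$Q(E)=\prod Q(x_i)$. Since Chern numbers determine the cobordism class, we can
identify $\O_U$ with a subring of $\Z[b]=\Z[b_1,b_2,\dots]$ by
$$
  [M^{2n}]=\int_MQ(TM)=\sum_{\|\o\|=n}s_\o(M)\,b_\o .
$$
Here $s_\o(M)$ is the characteristic number given by the monomial symmetric
function of type $\o$. In particular, $s_{(1,\dots,1)}=c_n$.

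\begin{definition}
The {\it excess} of $\o=(i_1,\dots,i_l)$ is $e(\o)=\sum_j(i_j-1)$. For a power
$d>1$ of $p$, let $\mathfrak a_d\subset\Z[b]$ be the ideal generated by $p$ and
the monomials
$$
  (b_\mu)^q,\qquad q\in\{1,p,\dots,d/p\},\quad e(\mu)\ge d/q-1 .
$$
\end{definition}

Note that $b_l^d=(b_l^p)^{d/p}\in\mathfrak a_d$ for $l\ge2$. Note also that the
numbers $s_\o$ with $\|\o\|=n$ and $e(\o)\le k_0$ span the same group as the
numbers~\eqref{numbers} with $k\le k_0$. This is clear for $k_0\ge n$. For
$k_0<n$, both sets span the group of symmetric functions of degree $n$ which
vanish in $n-k_0-1$ variables.

\begin{theorem}\label{congr}
Let $G$ be a non-abelian $p$-group with commutator subgroup $G'$, and let
$d=d(G)$. For every stably complex $G$-manifold $M^{2n}$,
$$
  [M]\equiv\sum_F[F]\,b_1^{\,n-\frac12\dim F}\mod\mathfrak a_d,
$$
where $F$ runs over the components of $M^{G'}$.
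\end{theorem}

For the proof we record the fixed point data in the polynomial ring
$$
  S=\F_p[\,z_{k,i}:1\le k\le p-1,\ i\ge0\,].
$$
We grade $S$ by giving $z_{k,i}$ the {\it order} $i$, and put
$z_k(y)=\sum_iz_{k,i}y^i$. Let $D\colon S\to S[[\e]]$ be the ring homomorphism
taking $z_k(y)$ to $z_k(y+\e)$, that is,
$Dz_{k,i}=\sum_{l\ge i}\binom li z_{k,l}\e^{l-i}$. The coefficient of $\e^j$ in
$D$ raises the order by $j$. So the property $DP\in S[[\e^d]]$ passes from $P$
to its homogeneous components.

\begin{lemma}\label{inv}
Let $P\in S$ be homogeneous and $DP\in S[[\e^d]]$. Then either $P$ is a $d$-th
power, or $P=P_0^q$, where $q\in\{1,p,\dots,d/p\}$ and $P_0$ is homogeneous of
order at least $d/q-1$.
\end{lemma}

\begin{proof}
Suppose that $P$ is not a $d$-th power. Write $P=P_0^q$, where $q<d$ is a power
of $p$ and $P_0$ is not a $p$-th power. Then $P_0$ is homogeneous and
$DP_0\in S[[\e^{d/q}]]$. Some derivative $\partial P_0/\partial z_{k,i}$ is
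non-zero; fix such a $k$ and take the largest such $i$. Put $l=d/q-1$ and
suppose that $i<l$. By the chain rule,
$$
  \frac{\partial(DP_0)}{\partial z_{k,l}}
  =\sum_{i'\le i}\binom l{i'}\e^{l-i'}D\Bigl(\frac{\partial P_0}
   {\partial z_{k,i'}}\Bigr)
  =\binom li\frac{\partial P_0}{\partial z_{k,i}}\,\e^{l-i}+O(\e^{l-i+1}).
$$
Here $\binom li\ne0$ in $\F_p$ and $0<l-i<d/q$, which contradicts
$DP_0\in S[[\e^{d/q}]]$. So $P_0$ involves a variable of order at least $l$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{congr}]
Choose a central element $g\in G'$ of order $p$. An irreducible representation
on which $g$ acts non-trivially is not one-dimensional, so its dimension is
divisible by $d$. We shall prove the congruence with $M^g$ in place of $M^{G'}$.
This suffices. Indeed, $G/\langle g\rangle$ acts on the part of $M^g$ of each
dimension, its commutator subgroup is $G'/\langle g\rangle$, and its irreducible
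representations of dimension greater than $1$ still have dimension divisible by
$d$. So the step can be repeated until $G'$ is exhausted.

Divide $M^g$ into $G$-invariant parts $F$ according to the normal representation
of $g$. Let $x_{k,1},x_{k,2},\dots$ be the Chern roots of the
$\zeta^k$-eigenbundle of the normal bundle of $F$. Using cohomology with
coefficients in $\F_p$, put
$$
  \Phi=\sum_F\int_FQ(TF)\prod_{k,a}z_k(x_{k,a}/k)
  =\sum_\o b_\o P_\o,\qquad P_\o\in S .
$$
Applying $D$ to the $P_\o$ amounts to replacing $x_{k,a}$ by $x_{k,a}+k\e$. The
coefficient of any monomial in the $b$'s and $z$'s in the integrand is a
homogeneous polynomial in Chern classes. Hence theorem~\ref{shift} gives
\begin{equation}\label{DP}
  DP_\o\in S[[\e^d]]\quad\text{for all }\o .
\end{equation}

Let $v\in H^2(B\langle g\rangle;\F_p)$ be the Euler class of the character
$g\mapsto\zeta$. Consider the ring homomorphism $S\to\F_p[b]((v))$ which takes
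$z_k(y)$ to $Q(k(y+v))/(k(y+v))$, that is,
\begin{equation}\label{subst}
  z_{k,i}\mapsto(-1)^ik^{-1}v^{-i-1}
  +\sum_{l>i}\binom{l-1}{i}k^{l-1}b_l\,v^{l-1-i}.
\end{equation}
Let $\ct(P)\in\F_p[b]$ be the coefficient of $v^0$ in the image of $P$. The map
$\ct$ is additive, and $\ct(P^p)=\ct(P)^p$. Formula~\eqref{loc} for the group
$\langle g\rangle$, applied to the coefficients of the equivariant class
$Q(TM)$, gives
$$
  [M]\equiv\sum_\o b_\o\ct(P_\o)\mod p .
$$
Let $\kappa\colon S\to\F_p[b_1]$ be the ring homomorphism with
$\kappa(z_{k,0})=b_1$ and $\kappa(z_{k,i})=0$ for $i>0$. By the definition of
$\Phi$,
$$
  \sum_F[F]\,b_1^{\,n-\frac12\dim F}\equiv\sum_\o b_\o\kappa(P_\o)\mod p .
$$
In view of~\eqref{DP}, it remains to show that $\ct(P)\equiv\kappa(P)$ modulo
$\mathfrak a_d$ in each of the two cases of lemma~\ref{inv}.

Let $P=P_0^q$, where $q<d$ and $P_0$ has order $m\ge d/q-1\ge1$. Then
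$\kappa(P)=0$. By~\eqref{subst}, a monomial $b_\mu$ occurs in the image of $P_0$
only with powers of $v$ not exceeding $e(\mu)-m$. So $\ct(P_0)$ is a combination
of monomials $b_\mu$ with $e(\mu)\ge d/q-1$. Hence $\ct(P)=\ct(P_0)^q$ vanishes
modulo $\mathfrak a_d$.

Let $P=P_0^d$. Modulo $b_2,b_3,\dots$, the right-hand side of~\eqref{subst} is a
polynomial in $v^{-1}$ with constant term $\kappa(z_{k,i})$. Thus
$\ct(P_0)-\kappa(P_0)\in(b_2,b_3,\dots)$. Raising to the power $d$, we get
$\ct(P)-\kappa(P)\in(b_2^d,b_3^d,\dots)$, and this vanishes modulo
$\mathfrak a_d$.
\end{proof}

\begin{corollary}\label{fixed}
Let $G$ be a non-abelian $p$-group and $d=d(G)$. Then
$J(G)\subset\mathfrak a_d$. In particular, a stably complex $G$-manifold
$M^{2n}$ has a fixed point in each of the following cases:

{\rm(a)} some number~\eqref{numbers} with $k<d-d/p$ is prime to $p$;

{\rm(b)} $n<d$ and some Chern number is prime to $p$.
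\end{corollary}

\begin{proof}
If $M^G=\varnothing$, then the abelian group $G/G'$ has no fixed points on
$M^{G'}$. By theorem~\ref{abelian}, applied in each dimension, the sum in
theorem~\ref{congr} is divisible by $p$ in $\Z[b]$. So $[M]\in\mathfrak a_d$.
Thus, if $s_\o(M)$ is prime to $p$, then $b_\o$ is divisible by some $(b_\mu)^q$
with $q\le d/p$ and $e(\mu)\ge d/q-1$. It follows that
$e(\o)\ge d-q\ge d-d/p$ and $\|\o\|\ge q(e(\mu)+1)\ge d$.
\end{proof}

\section{The generator sets for the ideal $J(G)\otimes\Z_{(p)}$}

In this section $G$ is a non-abelian $p$-group and $d=d(G)$. Put
$\L=\O_U\otimes\Z_{(p)}$ and $J=J(G)\otimes\Z_{(p)}$. Since $G$ has a subgroup
of index $p$, we have $p\in J(G)$, and so $J\cap\O_U=J(G)$. By the theorem of
Milnor and Novikov (see~\cite{S}), $\L$ is a polynomial ring with one generator
in each dimension $2n>0$. An element $y$ of dimension $2n$ can be taken as a
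generator if and only if the $p$-adic valuation of $s_{(n)}(y)$ is $1$ when
$n+1$ is a power of $p$, and $0$ otherwise. Since
$[\C P^n]=(n+1)b_n+\text{decomposables}$, the elements $b_1,\dots,b_{p-2}$ lie
in $\L$ and are generators.

We shall build fixed point free manifolds over the projective space of an
irreducible representation. Power series keep track of the constructions.

\begin{definition}
A series $\f\in\Z_{(p)}[b][[x]]$ is {\it admissible} if the following holds. For
every stably complex $G$-manifold $Y$ and every complex $G$-line bundle $L$ over
$Y$, there are finitely many equivariant maps $f_j\colon Y_j\to Y$ of stably
complex $G$-manifolds and numbers $a_j\in\Z_{(p)}$ such that
$$
  \sum_ja_j\,(f_j)_!\,Q(TY_j)=Q(TY)\,\f(c_1(L))\quad\text{in }H^*(Y;\Q)[b].
$$
\end{definition}

Put $u=x/Q(x)$; this is the Chern--Dold character of the first cobordism Chern
class, and $[u]_m=mx/Q(mx)$. Every series can be expanded as
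$\f=\sum_{i\ge0}\f^{(i)}u^i$. We shall use the series
\begin{align*}
  \f_m&=\frac m{[u]_m}-\frac1u=\frac{Q(mx)-Q(x)}x
       =\sum_{n\ge1}(m^n-1)\,b_nx^{n-1},\\
  \pi_r&=\bigl(\operatorname{Res}_{y=0}+\operatorname{Res}_{y=-x}\bigr)
       \frac{Q(y)^r\,Q(y+x)}{y^r\,(y+x)}\,dy .
\end{align*}

\begin{lemma}\label{adm}
The admissible series form a $\L$-algebra. It contains $\pi_r$ for $r\ge1$, and
$\f_m$ for every $m>1$ prime to $p$. If $\f$ is admissible, then so is
$\Delta\f=(\f-\f^{(0)})/u$, and all the coefficients $\f^{(i)}$ lie in $\L$.
\end{lemma}

\begin{proof}
Linear combinations of admissible series are admissible. The constants from
$\O_U$ are realized by products of $Y$ with manifolds with trivial action. To
realize $\f\f'$, realize $\f$ by maps $f_j$, realize $\f'$ over each
$(Y_j,f_j^*L)$, and use the projection formula. Taking a point for $Y$, we see
that $\f^{(0)}\in\L$.

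Let $x=c_1(L)$, and let $y=c_1(\mathcal O(1))$ on the projective bundle
$\C P(L\oplus\C^r)\to Y$. The vertical tangent bundle is stably isomorphic to
$\mathcal O(1)\otimes(L\oplus\C^r)$, and the direct image of a polynomial $w(y)$
is the sum of the residues of $w(y)\,dy/(y^r(y+x))$. So this bundle realizes
$\pi_r$. In particular, $\pi_1=1/u-Q(-x)/x$.

The next step is the classical operation $\Gamma$ of Conner and
Floyd~\cite{CF}. Realize $\f$ over $\C P(L\oplus\C)$ for the line bundle
$\mathcal O(1)\otimes L$, and compose with the projection to $Y$. By the same
residue formula, this realizes
$$
  \frac{Q(x)}x\,\f-\frac{Q(-x)}x\,\f^{(0)}=\Delta\f+\f^{(0)}\pi_1 .
$$
Hence $\Delta\f$ is admissible, and $\f^{(i)}=(\Delta^i\f)^{(0)}\in\L$.

It remains to realize $\f_m$. We do this with a ramified covering, computing
its characteristic classes as in~\cite{Hi}. Choose an invariant metric and
connection in $L$. The $m$-th power map of the disc bundles $D(L)\to D(L^m)$
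preserves the stably complex structures away from the zero section. On the
boundaries it is an equivariant principal $\Z/m$-covering $S(L)\to S(L^m)$.
Since $m$ is prime to $|G|$, the group $\Z/m$ acts freely on $S(L)/G$. So the
covering is induced by a $G$-invariant map $\gamma\colon S(L^m)\to B\Z/m$.

For a space $X$, consider the bordism group of stably complex $G$-manifolds with
an equivariant map to $Y$ and an invariant map to $X$. As a functor of $X$, this
is a non-equivariant homology theory. By the Atiyah--Hirzebruch spectral
sequence, its reduced value on $B\Z/m$ vanishes after localization at $p$. So,
for some $N$ prime to $p$, there is a bordism $W$ in this theory from $N$ copies
of $(S(L^m),\gamma)$ to $N$ copies of $(S(L^m),\mathrm{const})$. It carries an
equivariant $m$-fold covering $\widetilde W\to W$, which is $S(L)\to S(L^m)$
over the first $N$ copies and is trivial over the others.

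Close up $W$ by attaching $D(L^m)$ to each of the first $N$ copies, and $D(L^m)$
with the opposite stably complex structure to each of the others. We get a
closed stably complex $G$-manifold $Y_2$ with an equivariant map $f$ to $Y$.
Close up $\widetilde W$ in the same way, using $D(L)$ over the first $N$ copies.
We get $Y_1$ and an equivariant covering $\rho\colon Y_1\to Y_2$ of degree $m$,
ramified along a submanifold $\iota\colon R\subset Y_1$ which consists of $N$
copies of $Y$ with normal bundle $L$.

Let $\mathcal L$ be the line bundle over $Y_1$ which is the pull-back of $L$ on
the copies of $D(L)$, and is trivialized outside them by the tautological
section $s$. Then $\ell=c_1(\mathcal L)=\iota_!(1)$. The differential of $\rho$
is an isomorphism of complex stable tangent bundles outside $R$. Near $R$ it is
the sum of an isomorphism and of $ms^{m-1}\colon\mathcal L\to\mathcal L^m$.
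Hence $\rho^*TY_2-TY_1=\mathcal L^m-\mathcal L$ in $K(Y_1)$, and
$$
  \rho^*Q(TY_2)-Q(TY_1)=\ell\,\frac{Q(TY_1)}{Q(\ell)}\,\f_m(\ell)
  =\iota_!\bigl(Q(TR)\,\f_m(x)\bigr).
$$
Taking the direct image in $Y$, we obtain
$$
  m\,f_!\,Q(TY_2)-(f\rho)_!\,Q(TY_1)=N\,Q(TY)\,\f_m(x).
$$
Since $N$ is invertible in $\Z_{(p)}$, the series $\f_m$ is admissible.
\end{proof}

\begin{lemma}\label{gens}
Let $n\ge1$ and $n+1=lp^a$, where $p\nmid l$. The following coefficient is a
polynomial generator of $\L$ in dimension $2n$:
\begin{itemize}
\item[(i)] $\f_{p+1}^{(n-1)}$, if $l=1$;
\item[(ii)] $\f_m^{(n-1)}$ with $m$ a primitive root modulo $p$, if $p-1$ does
not divide $n$;
\item[(iii)] $\pi_r^{(n-r)}$ with $r=p^a+1$, if $l>1$ and $p-1$ divides $n$.
\end{itemize}
In the last case $l\ge3$ and $n-r=(l-1)p^a-2$.
\end{lemma}

\begin{proof}
The coefficients of $\f_m$ and $\pi_r$ lie in the ideal $(b_1,b_2,\dots)$, and
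$u\equiv x$ modulo this ideal. So their terms linear in $b$ are the same in the
expansions in $u$ and in $x$. In particular, $s_{(n)}(\f_m^{(n-1)})=m^n-1$. This
is prime to $p$ in case (ii). In case (i) it is $(p+1)^n-1\equiv np\pmod{p^2}$,
and $p\nmid n$.

In case (iii) we have $l\ge3$, since $l$ is odd: for $p=2$ by definition, and
for odd $p$ because $n$ is even. The coefficient of $b_n$ in $\pi_r$ is the sum
of the residues of $\bigl((y+x)^n+ry^n\bigr)\,dy/(y^r(y+x))$. Hence
$$
  s_{(n)}\bigl(\pi_r^{(n-r)}\bigr)=\binom{n-1}{r-1}+(-1)^{n-r}r .
$$
Modulo $p$ we have $(1+X)^{n-1}=(1+X)^{-2}(1+X^{p^a})^l$. The coefficient of
$X^{p^a}$ gives $\binom{n-1}{r-1}\equiv(-1)^{r-1}r+l$. Since $n$ is even or
$p=2$, the number above is congruent to $l$, and so is prime to $p$.
\end{proof}

\begin{theorem}\label{real}
For every non-abelian $p$-group $G$, the ideal $J=J(G)\otimes\Z_{(p)}$ contains:
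\begin{itemize}
\item[(a)] the ideal $I(p)$, and a polynomial generator of $\L$ in each
dimension $2p^a-2$, $a\ge1$;
\item[(b)] a polynomial generator of $\L$ in each dimension $2n\ge2d$, except
possibly when $p=2$ and $n=d+2^a-1$ with $2^a<d$;
\item[(c)] every monomial $b_\o$ in $b_1,\dots,b_{p-2}$ with $e(\o)\ge d-1$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $V$ be an irreducible representation of dimension $d$. Then $Y=\C P(V)$ has
no fixed points, and neither has any $G$-manifold mapping equivariantly to $Y$.
Take $L=\mathcal O(1)$. The integral $\int_YQ(TY)u^j=\int_Yx^jQ(x)^{d-j}$ equals
$[\C P^{d-1-j}]$ for $j<d$, and vanishes for $j\ge d$. Let $\f$ be admissible
and $i\ge d-1$. Realizing $\Delta^{i-d+1}\f$ over $Y$ and integrating, we get
\begin{equation}\label{inJ}
  \f^{(i)}+\f^{(i-1)}[\C P^1]+\dots+\f^{(i-d+1)}[\C P^{d-1}]\in J .
\end{equation}
For $\f=\f_m$ or $\pi_r$, all the terms but the first are decomposable.

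(a) Let $n=p^a-1$. If $p^a>d$, apply~\eqref{inJ} to $\f_{p+1}$ with $i=n-1$.
This gives a generator in $J$. Its Chern numbers are divisible by $p$, because
the coefficients of $\f_{p+1}$ lie in $p\Z[b]$.

Let $p^a\le d$. Take a quotient $\overline G$ of $G$ whose commutator subgroup
has order $p$. All commutators and $p$-th powers in $\overline G$ are central,
so the quotient of $\overline G$ by its centre is elementary abelian. The square
of the dimension of an irreducible representation does not exceed the index of
the centre. Therefore
\begin{equation}\label{rank}
  \text{$G$ has an elementary abelian quotient of order at least $d^2$.}
\end{equation}
So $G$ acts on $\C P^{n+1}$ diagonally by $p^a+1$ distinct characters of order
dividing $p$. The fixed points are the coordinate points, and the invariant
hypersurface $\sum w_i^p=0$ misses them. Its Chern numbers are divisible by its
degree $p$, and $s_{(n)}=p(n+2-p^n)$, so it is a generator.

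Thus $J$ contains $p$ and, in each dimension $2p^a-2$, a generator whose Chern
numbers are divisible by $p$. These elements generate $I(p)\otimes\Z_{(p)}$,
since the generators of the remaining dimensions are algebraically independent
in $\F_p[b]$.

(b) By (a) and~\eqref{inJ}, it suffices to check that the index of the
coefficient in cases (ii) and (iii) of lemma~\ref{gens} is at least $d-1$. In
case (ii) this is clear. In case (iii) we need $(l-1)p^a>d$. If $p^a\ge d$, this
follows from $l\ge3$. If $p^a<d$, then $lp^a>d$ implies $(l-1)p^a\ge d$, with
equality only for $n=d+p^a-1$. Such an $n$ is congruent to $1$ modulo $p-1$, so
it falls under case (iii) only for $p=2$.

(c) The matrix $(m^n-1)$, where $2\le m\le p-1$ and $1\le n\le p-2$, is
invertible over $\Z_{(p)}$: its determinant is the Vandermonde determinant of
$1,\dots,p-1$. So for $1\le n\le p-2$ some linear combination of the $\f_m$ has
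the form $b_nx^{n-1}+O(x^{p-2})=b_nu^{n-1}+O(u^n)$. A product of these series is
an admissible series with lowest term $b_\o u^{e(\o)}$. Now~\eqref{inJ} with
$i=e(\o)$ gives $b_\o\in J$.
\end{proof}

\section{Description of the ideal $J(G)$ by characteristic numbers and some
corollaries}

We now put together the obstructions of section~3 and the constructions of
section~4.

\begin{theorem}\label{class}
Let $G$ be a finite $p$-group having an irreducible complex representation of
dimension $p$. The following conditions on a class $\s\in\O_U$ of dimension $2n$
are equivalent:
\begin{itemize}
\item[(1)] $\s$ contains a manifold with a fixed point free action of $G$;
\item[(2)] $\s$ contains a manifold with a fixed point free action of some
finite $p$-group;
\item[(3)] the Chern numbers $c_{n-k}c_{i_1}\cdots c_{i_r}(\s)$ with $k\le p-2$
are divisible by $p$.
\end{itemize}
Moreover, $\O_U/J(G)=\F_2\bigl[[\C P^2]\bigr]$ is a polynomial ring on one
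generator for $p=2$, and
$$
  \O_U/J(G)\cong\F_p[b_1,\dots,b_{p-2}]\big/\bigl(b_\o:e(\o)\ge p-1\bigr)
  \quad\text{for odd $p$.}
$$
\end{theorem}

\begin{proof}
The ideal $\mathfrak a_p$ is generated by $p$ and the monomials of excess at
least $p-1$. So condition (3) says that $\s\in\mathfrak a_p$. Clearly (1)
implies (2).

(a) Necessity of (3). For an abelian group, (2) implies (3) by
theorem~\ref{abelian}. For a non-abelian group we use corollary~\ref{fixed}(a)
and the inequality $d-d/p\ge p-1$.

(b) Sufficiency of (3). We apply theorem~\ref{real} with $d=p$. Let $p$ be odd.
Then $J$ contains $p$, a generator of $\L$ in each dimension $2n\ge2p-2$, and
the monomials in $b_1,\dots,b_{p-2}$ of excess at least $p-1$. The quotient of
$\L$ by these elements is spanned over $\F_p$ by the monomials in
$b_1,\dots,b_{p-2}$ of excess at most $p-2$. By part (a) this quotient maps to
$\Z[b]/\mathfrak a_p$, where those monomials are linearly independent. So the
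map is injective. Hence the listed elements generate $J$, and
$J(G)=\O_U\cap\mathfrak a_p$.

Let $p=2$. Then $J$ contains $2$ and a generator in each dimension $2n\ne4$. The
quotient by these elements is spanned by the powers of $[\C P^2]$. Their images
$b_1^{2k}$ in $\Z[b]/\mathfrak a_2=\F_2[b_1]$ are linearly independent, and we
conclude in the same way.
\end{proof}

By~\eqref{rank}, the theorem applies to every non-abelian $p$-group with at most
three generators. It also applies to every $p$-group having such a quotient, for
example to the Sylow $p$-subgroups of $GL_m(\F_p)$, $m\ge3$, and of the symmetric
groups of degree at least $p^2$.

\begin{theorem}\label{radical}
Let $G$ be any non-abelian $p$-group, $d=d(G)$, and let $\s\in\O_U$ have
dimension $2n$.

{\rm(a)} If $n<d$, then $\s\in J(G)$ if and only if $\s\in I(p)$.

{\rm(b)} Some power of $\s$ lies in $J(G)$ if and only if $c_n(\s)$ is divisible
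by $p$. In this case $\s^{d-1}\in J(G)$.
\end{theorem}

\begin{proof}
Part (a) follows from corollary~\ref{fixed}(b) and theorem~\ref{real}(a). The
top Chern number is multiplicative, so the necessity in (b) follows from
corollary~\ref{fixed}(a) with $k=0$.

Let $\mathfrak b\subset\L$ be the ideal of the coefficients $\f^{(1)}$ of all
admissible series. Applying~\eqref{inJ} to $(\f-\f^{(0)})^{d-1}$ with $i=d-1$,
we get $(\f^{(1)})^{d-1}\in J$. Since $I(p)\subset J$, we have $\tau^{d-1}\in J$
for every $\tau$ in the ideal $\mathfrak b'=\mathfrak b+I(p)\otimes\Z_{(p)}$.

By lemma~\ref{adm}, $\mathfrak b$ contains $\f^{(i)}$ for all admissible $\f$
and all $i\ge1$. So by lemma~\ref{gens}, $\mathfrak b'$ contains $p$ and a
generator in each dimension, except for dimension $2$ when $p$ is odd and
dimension $4$ when $p=2$. As the missing generator we take $t=[\C P^1]$ or
$t=[\C P^2]$ respectively; its top Chern number is prime to $p$. Then
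$\s=at^k+\tau$, where $a\in\Z$, $\tau\in\mathfrak b'$, and both terms have
dimension $2n$. Since $\tau^{d-1}\in J$, the number $c_n(\tau)$ is divisible by
$p$. If $c_n(\s)$ is divisible by $p$, then so is $a$, and
$\s\in\mathfrak b'$.
\end{proof}

For an abelian $p$-group, theorem~\ref{abelian} shows that $\O_U/J(G)$ maps onto
a polynomial ring in infinitely many variables. For a non-abelian $p$-group,
theorems~\ref{real} and~\ref{radical} show that this ring is finitely generated,
and modulo nilpotents is a polynomial ring in one variable. In the oriented
setting of Conner and Floyd, even that variable disappears.

\begin{corollary}
Let $G$ be a non-abelian $p$-group, $p$ odd. Every closed oriented manifold of
sufficiently large dimension is oriented cobordant to a manifold with a fixed
point free action of $G$. If $d(G)=p$, this holds in all dimensions greater than
$4p-8$.
\end{corollary}

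\begin{proof}
The classes in question form an ideal of $\O_{SO}$ containing $p$. The map
$\L\to\O_{SO}\otimes\Z_{(p)}$ is onto (see~\cite{S}) and kills $[\C P^1]=2b_1$.
So the quotient of $\O_{SO}$ by this ideal is a quotient of $\L/(J,b_1)$. By
theorems~\ref{real}(b) and~\ref{radical}(b), the latter ring is generated over
$\F_p$ by finitely many nilpotent elements of positive dimension. Hence it
vanishes in large dimensions. If $d(G)=p$, it is spanned by monomials $b_\o$
with all parts at least $2$ and $e(\o)\le p-2$. For these
$2\|\o\|\le4e(\o)\le4p-8$.
\end{proof}

We conclude with two examples. The first shows that for odd $p$ both bounds in
corollary~\ref{fixed} are sharp for every $G$; for the bound (b) this is due to
Haution~\cite{H3}. An irreducible representation of dimension $d$ is induced
from a character of a subgroup. Inducing in stages, we find a subgroup
$H\subset G$ of index $d/p$ with an irreducible representation $V$ of dimension
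$p$. The complex $H$-manifold $X=\C P(\mathcal O(1)\oplus\C)$ over $\C P(V)$ has
no fixed points, and $s_{(p)}(X)=2$. The complex $G$-manifold
$\operatorname{Map}_H(G,X)\cong X^{d/p}$ has no fixed points either. Its complex
dimension is $d$, and its class contains $b_p^{d/p}$, of excess $d-d/p$, with a
coefficient prime to $p$. Multiplying by powers of $\C P^1$, we see that the
bound (a) is sharp in every dimension $2n\ge2d$.

For the second example let $p\ge5$, and let $B$ be the plane $\C P^2$ blown up
at $p-3$ points. Then $c_2(B)=p$ and $c_1^2(B)=12-p$, so $[B]\equiv12b_2\pmod p$.
For $1\le j\le p-2$ and any $k$, the Euler characteristic of
$B^j\times(\C P^1)^k$ is divisible by $p$. Nevertheless, every action of every
finite $p$-group on a stably complex manifold in its cobordism class has a fixed
point. On the other hand, the class of $B^{p-1}$ contains a fixed point free
action of each non-abelian group of order $p^3$.

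\end{document}
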